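\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Triangular algebras and the connectedness problem in $\tau$-tilting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the support $\tau$-tilting graph of an algebra without oriented
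cycles can have infinitely many connected components, and that even its
$\tau$-tilting complex can be disconnected. We determine, for both phenomena,
the numbers of simple modules for which they occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a basic finite dimensional algebra over an algebraically closed field
$k$, with indecomposable projective modules $P_1,\dots,P_n$. The two-term
presilting complexes over $A$ form a simplicial complex $\Delta(A)$, the
$\tau$-tilting complex \cite{AIR,DF,DIJ}. Its facets correspond to the support
$\tau$-tilting modules, and mutation makes them the vertices of an $n$-regular
graph $\Gamma(A)$. A basic problem is to decide when $\Gamma(A)$ is connected,
that is, when every support $\tau$-tilting module can be reached from $A$ by
mutations.

In this paper we treat the problem for \emph{triangular} algebras, those whose
quiver has no oriented cycle. For such an algebra the largest vertex $A$ and the
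smallest vertex $A[1]$ of $\Gamma(A)$ are joined by $n$ mutations. The published
disconnected examples known to us all have oriented cycles, and to our knowledge
it has been open whether cycles are necessary. We show that they are not.

\begin{thm}\label{thm:graph}
Suppose that the quiver of $A$ contains arrows $1\to2\to3$ and two arrows
$1\rightrightarrows3$, and that $\dim\Hom_A(P_1,P_3)=2$. Then $\Gamma(A)$ has
infinitely many connected components.

In particular, this holds for a triangular algebra of dimension $7$ with three
simple modules, radical square zero and global dimension $2$.
\end{thm}

\begin{rem}
(1) The graph $\Gamma(A)$ is connected if it is finite \cite{AIR}, if $A$ is
hereditary \cite{BMRRT,Hub}, or if $A$ is gentle \cite{FGLZ}. See also \cite{FG}
for algebras arising from hereditary categories and \cite{HL} for algebras
arising from surfaces.

(2) The Jacobian algebras of once-punctured closed surfaces give graphs with two
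components \cite{Pla,Yur}. Aoki, Higashitani, Iyama, Kase and Mizuno
\cite{AHIKM} realized every finite number of components by an algebra with two
simple modules. These examples have loops or oriented cycles. A related failure
of transitivity, for the braid group action on full exceptional sequences, was
found by Chang, Haiden and Schroll \cite{CHS}. It comes from gentle algebras and
does not concern two-term complexes.

(3) For an algebra with radical square zero, the part of $\Delta(A)$ lying in one
orthant is governed by a hereditary algebra. This is Aoki's sign decomposition
\cite{Aok}. The tilting modules and the generic decompositions of wild quivers
with three vertices were studied by Unger \cite{Ung} and by Derksen and Weyman
\cite{DW}. Our proof places two such quivers on the two sides of a coordinate
plane. We verify directly what is needed from this picture.

(4) One motivation is the reachability conjecture for rigid modules over
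preprojective algebras (see \cite{GLS,BFL}). The categories occurring there also
have a triangular structure, since they are categories of standardly filtered
modules over quasi-hereditary algebras \cite{GLS}. Our results show that
triangularity alone does not force reachability. They do not decide that
conjecture.
\end{rem}

One may weaken mutation by allowing any number of summands to be exchanged at
once, provided that one summand is kept. Reachability in this sense is the
connectedness of $\Delta(A)$. It survives in the smallest case of
Theorem~\ref{thm:graph}.

\begin{thm}\label{thm:three}
If $A$ is triangular with two or three simple modules, then $\Delta(A)$ is
connected.
\end{thm}

With more simple modules, the weak form fails as well.

\begin{thm}\label{thm:complex}
For every $n\geq4$ there is a triangular algebra $B_n$ with $n$ simple modules
and radical cube zero such that $\Delta(B_n)$ is disconnected.
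\end{thm}

To prove Theorems \ref{thm:graph} and \ref{thm:complex}, we enclose a part of
the $g$-vector fan in a polyhedral region whose boundary no path can cross.
Together, the three theorems give the following answer to the connectedness
problem for the class of triangular algebras.

\begin{cor}\label{cor:sharp}
Let $n\geq2$.

\textup{(1)} $\Gamma(A)$ is connected for all triangular algebras $A$ with $n$
simple modules if and only if $n=2$.

\textup{(2)} $\Delta(A)$ is connected for all triangular algebras $A$ with $n$
simple modules if and only if $n\leq3$.
\end{cor}

\section{Review on Two-term complexes and $g$-vectors}

\subsection{Rigid complexes}

This subsection fixes the notation and states the results of $\tau$-tilting
theory that we use.

\subsubsection{}

We work with right modules, so that $A=\End(P_1\oplus\dots\oplus P_n)$. Thus an
algebra can be specified by the spaces $\Hom(P_i,P_j)$ and their composition.
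The arrows $i\to j$ of the quiver of $A$ correspond to a basis of
$\rad(P_i,P_j)/\rad^2(P_i,P_j)$. If $A$ is triangular, then $\End(P_i)=k$, and
we number the projectives so that $\Hom(P_i,P_j)=0$ for $i>j$.

\subsubsection{}

By a \emph{complex} we mean a two-term complex $X=(f_X\colon X^{-1}\to X^0)$ of
finitely generated projective modules. Its \emph{$g$-vector} is
$g(X)=[X^0]-[X^{-1}]\in\ZZ^n$, where $[P_i]$ is the $i$-th standard basis
vector. We call $X$ \emph{reduced} if $X^{-1}$ and $X^0$ have no common
indecomposable summand.

For complexes $X$ and $Y$, let $E(X,Y)$ be the cokernel of
\begin{equation}\label{eq:d}
\begin{split}
d_{X,Y}\colon\Hom(X^{-1},Y^{-1})\oplus\Hom(X^0,Y^0)&\to\Hom(X^{-1},Y^0),\\
(u,v)&\mapsto vf_X-f_Yu.
\end{split}
\end{equation}
This is $\Hom(X,Y[1])$ in the homotopy category. We call $X$ \emph{rigid} (or
presilting) if $E(X,X)=0$. A vector in $\ZZ^n$ is \emph{rigid} if it is the
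$g$-vector of a rigid complex. Positive integer multiples of rigid vectors are
rigid.

\begin{defn}
The vertices of $\Delta(A)$ are the indecomposable rigid complexes up to
homotopy equivalence, and a set of vertices is a simplex if its direct sum is
rigid. The vertices of $\Gamma(A)$ are the basic rigid complexes with $n$
indecomposable summands. Two of them are adjacent if they have exactly $n-1$
summands in common.
\end{defn}

By \cite{AIR}, $\Gamma(A)$ is the exchange graph of support $\tau$-tilting
modules.

\subsubsection{}

For a rigid complex $X$, let $C(X)\subset\RR^n$ be the closed convex cone
generated by the $g$-vectors of its indecomposable summands. Let $R(A)$ be the
union of these cones.

\begin{thm}[\cite{AIR,DF,DIJ}]\label{thm:review}
\textup{(1)} Every rigid complex is homotopy equivalent to a reduced one.

\textup{(2)} Every basic rigid complex is a direct summand of a vertex $T$ of
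$\Gamma(A)$. The $g$-vectors of the indecomposable summands of $T$ form a basis
of $\ZZ^n$.

\textup{(3)} If $X$ and $Y$ are basic rigid complexes with largest common direct
summand $Z$, then $C(X)\cap C(Y)=C(Z)$.
\end{thm}

\begin{lem}\label{lem:cones}
\textup{(1)} Let $D\subset\RR^n$ be a rational polyhedral cone and $F$ a convex
cone. If all rigid vectors in $D$ lie in $F$, then $R(A)\cap D\subset F$.

\textup{(2)} For each connected component $\Gamma'$ of $\Gamma(A)$, there is a
connected open subset of $\RR^n$ which lies in $R(A)$ and contains the interior
of $C(T)$ for every $T\in\Gamma'$.
\end{lem}

\begin{proof}
(1) The cone $C(X)\cap D$ is generated by rational vectors, and each of them has
a positive multiple which is rigid.

(2) By Theorem~\ref{thm:review}, the cones of two adjacent vertices lie on
opposite sides of a common facet. Take the union of the interiors of the cones
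$C(T)$, $T\in\Gamma'$, and of the relative interiors of these common facets.
\end{proof}

\subsection{Necessary conditions for rigidity}

For $\theta\in\ZZ^n$, put $P^{\pm}=\bigoplus_iP_i^{\max(\pm\theta_i,0)}$ and
\[
q_A(\theta):=\dim\End(P^-)+\dim\End(P^+)-\dim\Hom(P^-,P^+).
\]
The following facts are standard. Part (4) is a case of the generic
decomposition of Kac \cite{Kac} and Derksen--Fei \cite{DF}.

\begin{lem}\label{lem:rigid}
\textup{(1)} If $\theta\neq0$ is rigid, then $q_A(\theta)>0$.

\textup{(2)} Let $B$ be a quotient algebra of $A$, and let $\pi$ delete the
coordinates $i$ with $P_i\otimes_AB=0$. Then $\pi$ sends rigid vectors of $A$ to
rigid vectors of $B$, and $\pi(R(A))\subset R(B)$.

\textup{(3)} If $X$ is rigid, then the orbit of $f_X$ under
$\Aut(X^{-1})\times\Aut(X^0)$ is open in $\Hom(X^{-1},X^0)$.

\textup{(4)} Suppose that $X\oplus Y$ is reduced and $E(X,Y)=E(Y,X)=0$. If
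$g(X)+g(Y)$ is rigid, then so is $g(Y)$.
\end{lem}

\begin{proof}
(1) For a reduced rigid $X$ with $g(X)=\theta$, the map $d_{X,X}$ is surjective
and its kernel contains $(1,1)\neq0$.

(2) The functor $-\otimes_AB$ is full on projective modules. Hence it preserves
the surjectivity of $d_{X,X}$.

(3) The differential of the orbit map is $d_{X,X}$.

(4) Put $Z=X\oplus Y$ and consider the morphism
\begin{align*}
\Aut(Z^{-1})\times\Aut(Z^0)\times\Hom(X^{-1},X^0)\times\Hom(Y^{-1},Y^0)
&\to\Hom(Z^{-1},Z^0),\\
(u,v,f,f')&\mapsto v(f\oplus f')u^{-1}.
\end{align*}
Its differential at $(1,1,f_X,f_Y)$ is surjective, because $d_{X,Y}$ and
$d_{Y,X}$ are. So its image contains a non-empty open set. By (3), the image
meets the orbit of a reduced rigid complex with $g$-vector $g(Z)$. That complex
therefore has a direct summand with $g$-vector $g(Y)$, and this summand is
rigid.
\end{proof}

\subsection{Kronecker quivers}

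Suppose that $i\neq j$ and $\End(P_i)=\End(P_j)=k$. A complex $P_i^a\to P_j^b$
is then a representation of the quiver with two vertices and
$\dim\Hom(P_i,P_j)$ parallel arrows. Chain maps are the morphisms of
representations, and $E$ is $\Ext^1$. The indecomposable rigid representations
are the preprojective and the preinjective ones, and their description gives the
following.

\begin{prop}[\cite{Rin}]\label{prop:kronecker}
\textup{(1)} Every rigid representation has the form $Y_1^p\oplus Y_2^r$ with
$p,r\geq0$, where $Y_1\oplus Y_2$ is rigid, $\End(Y_1)=\End(Y_2)=k$ and
$\Hom(Y_2,Y_1)=0$.

\textup{(2)} Every indecomposable rigid representation is joined to a simple one
by a finite sequence of indecomposable representations in which the direct sum
of any two consecutive terms is rigid.

\textup{(3)} Let $S_m\subset k[\mathsf{x},\mathsf{y}]$ be the space of forms of
degree $m$. In the case of two arrows, let $W_m$ be the representation
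$\mathsf{x},\mathsf{y}\colon S_{m-1}\rightrightarrows S_m$. Then
$W_m\oplus W_{m+1}$ is rigid for all $m\geq1$.
\end{prop}

\section{Proof of the main theorems}

\subsection{Infinitely many components of $\Gamma(A)$}

\subsubsection{}

Let $A_0$ be the algebra with three indecomposable projectives whose basis
consists of the identity morphisms and
\[
\alpha\colon P_1\to P_2,\qquad\beta\colon P_2\to P_3,\qquad
x,y\colon P_1\to P_3,\qquad\text{where }\beta\alpha=0.
\]
It is triangular of dimension $7$ with radical square zero. Its global dimension
is $2$, the length of the longest path in its quiver.

We set
\begin{align*}
D^+&:=\{(-a,t,c)\mid a,c\geq0,\ 0\leq t\leq a,\ (a-c)^2\leq t(a-t)\},\\
D^-&:=\{(-a,-t,c)\mid a,c\geq0,\ 0\leq t\leq c,\ (a-c)^2\leq t(c-t)\}.
\end{align*}
These are convex cones, since $\{(s,t,t')\mid t,t'\geq0,\ s^2\leq tt'\}$ is
convex. Both contain $\delta:=(-1,0,1)$.

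\begin{lem}\label{lem:discs}
Neither $D^+$ nor $D^-$ contains a non-zero rigid vector of $A_0$.
\end{lem}

\begin{proof}
For non-negative integers $a,t,c$ we have
\[
q_{A_0/(\beta)}(-a,t,c)=(a-c)^2-t(a-t),\qquad
q_{A_0/(\alpha)}(-a,-t,c)=(a-c)^2-t(c-t).
\]
Apply Lemma~\ref{lem:rigid} (2) and (1).
\end{proof}

\subsubsection{}

We regard $W_m$ as the complex
\begin{equation}\label{eq:W}
x\otimes\mathsf{x}+y\otimes\mathsf{y}\colon P_1\otimes S_{m-1}\to P_3\otimes S_m.
\end{equation}
Its $g$-vector is $w_m:=(-m,0,m+1)$. Multiplication by a linear form is a chain
map $W_m\to W_{m+1}$.

\begin{prop}\label{prop:Z}
For $m\geq3$ there are reduced complexes $Z_m^+$ and $Z_m^-$ over $A_0$ with
$g$-vectors
\[
z_m^+=(-m(m+1),1,m(m+2))\in D^+,\qquad z_m^-=(-(m-1)^2,-1,m(m-1))\in D^-,
\]
such that $E(W_m,Z_m^{\pm})=0=E(Z_m^{\pm},W_m)$.
\end{prop}

\begin{proof}
The two vectors lie in $D^+$ and $D^-$ because $m^2\leq m(m+1)-1$ and
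$(m-1)^2\leq m(m-1)-1$.

Choose linear functionals $\lambda_1,\dots,\lambda_m$ on $S_m$ such that the
functionals $s\mapsto\lambda_j(\mathsf{x}s)$ form a basis of $S_{m-1}^*$. Form
$Z_m^+$ from $W_{m+1}^{m}$ by adding $P_2$ in degree $0$, with the additional
component
\[
\alpha\otimes(\lambda_1,\dots,\lambda_m)\colon P_1\otimes S_m^{m}\to P_2
\]
of the differential. There is a triangle $P_2\to Z_m^+\to W_{m+1}^m\to P_2[1]$.
Since $E(P_2,W_m)$ and $E(W_{m+1},W_m)$ vanish, so does $E(Z_m^+,W_m)$. We also
have an exact sequence
\[
\Hom(W_m,W_{m+1}^m)\to E(W_m,P_2)\to E(W_m,Z_m^+)\to E(W_m,W_{m+1}^m)=0.
\]
Here $E(W_m,P_2)=S_{m-1}^*$. Up to sign, the first map sends multiplication by
$\mathsf{x}$ into the $j$-th copy of $W_{m+1}$ to the functional
$s\mapsto\lambda_j(\mathsf{x}s)$. So the first map is surjective and
$E(W_m,Z_m^+)=0$.

Next, let $s_1,\dots,s_{m-1}$ be the monomials of degree $m-1$ other than
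$\mathsf{x}^{m-2}\mathsf{y}$. The elements $\mathsf{x}s_j$ and $\mathsf{y}s_j$
span $S_m$. Indeed, the only monomials of degree $m$ divisible by the omitted
one are $\mathsf{y}\cdot\mathsf{x}^{m-1}$ and
$\mathsf{x}\cdot\mathsf{x}^{m-3}\mathsf{y}^2$. Form $Z_m^-$ from $W_{m-1}^{m-1}$
by adding $P_2$ in degree $-1$, with the additional component
\[
\beta\otimes(s_1,\dots,s_{m-1})\colon P_2\to P_3\otimes S_{m-1}^{m-1}.
\]
There is a triangle $P_2\to W_{m-1}^{m-1}\to Z_m^-\to P_2[1]$. Since
$E(W_m,W_{m-1})$ and $E(W_m,P_2[1])$ vanish, so does $E(W_m,Z_m^-)$. In the
exact sequence
\[
\Hom(W_{m-1}^{m-1},W_m)\to E(P_2[1],W_m)\to E(Z_m^-,W_m)\to E(W_{m-1}^{m-1},W_m)=0
\]
we have $E(P_2[1],W_m)=S_m$, and the image of the first map contains all
$\mathsf{x}s_j$ and $\mathsf{y}s_j$. Hence $E(Z_m^-,W_m)=0$.
\end{proof}

\subsubsection{}

For $m\geq3$, define
\[
K_m:=\cone(\delta,w_m,z_m^+)\cup\cone(\delta,w_m,z_m^-)\subset\RR^3.
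\]
The two simplicial cones lie on opposite sides of the plane $\theta_2=0$, and
each meets this plane in their common facet $\cone(\delta,w_m)$. So the relative
interior of that facet is in the interior of $K_m$, and the boundary
$\partial K_m$ is the union of the four cones $\cone(\delta,z_m^{\pm})$ and
$\cone(w_m,z_m^{\pm})$.

\begin{prop}\label{prop:barrier}
We have $R(A_0)\cap\partial K_m\subset\RR_{\geq0}w_m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cones} (1), it suffices to consider rigid vectors in the four
cones. The cone generated by $\delta$ and $z_m^{\pm}$ lies in $D^{\pm}$, so it
contains no non-zero rigid vector by Lemma~\ref{lem:discs}.

Suppose that $\cone(w_m,z_m^{\pm})$ contains a rigid vector outside
$\RR_{\geq0}w_m$. Taking a multiple, we find integers $p\geq0$ and $r\geq1$ such
that $pw_m+rz_m^{\pm}$ is rigid. By Proposition~\ref{prop:Z}, we can apply
Lemma~\ref{lem:rigid} (4) to $W_m^p$ and $(Z_m^{\pm})^r$. Then $rz_m^{\pm}$ is
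rigid, which contradicts Lemma~\ref{lem:discs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By the hypothesis on the quiver, $A_0$ is a quotient of $A/\rad^2A$. Let
$\pi\colon\RR^n\to\RR^3$ be the projection to the first three coordinates. Then
$\pi(R(A))\subset R(A_0)$.

Let $x,y$ be a basis of $\Hom_A(P_1,P_3)$, and define complexes $W_m$ over $A$
by \eqref{eq:W}. The complex $U_m:=W_m\oplus W_{m+1}$ is rigid over $A$. Indeed,
by Proposition~\ref{prop:kronecker} (3), the map \eqref{eq:d} is already
surjective when $u$ and $v$ are matrices with entries in $k$. Choose a vertex
$T_m$ of $\Gamma(A)$ with $g(U_m)\in C(T_m)$.

Let $3\leq l<m$. From $w_l=w_m+(l-m)\delta$ we obtain
\[
\pi(g(U_m))=2w_m+\delta,\qquad\pi(g(U_l))=2w_m-(2(m-l)-1)\delta.
\]
The first vector is in the interior of $K_m$, and the second is outside the
closed set $K_m$.

Suppose that $T_l$ and $T_m$ lie in the same component of $\Gamma(A)$. Let $O$
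be the connected open set given by Lemma~\ref{lem:cones} (2). The subspace
$\pi^{-1}(\RR w_m)$ has codimension two, so $O':=O\setminus\pi^{-1}(\RR w_m)$ is
still connected. It contains points arbitrarily close to $g(U_m)$ and to
$g(U_l)$. Thus the connected set $\pi(O')$ meets both the interior and the
complement of $K_m$. By Proposition~\ref{prop:barrier} it does not meet
$\partial K_m$, a contradiction. Hence $T_3,T_4,\dots$ lie in distinct
components. The algebra $A_0$ itself gives the last assertion of the theorem.
\end{proof}

\subsection{Connectedness of $\Delta(A)$ for two and three simple modules}

Let $A$ be triangular with $n\in\{2,3\}$. For $\epsilon\in\{+,-\}^n$, let
$\mathcal{R}_\epsilon(A)$ be the class of non-zero rigid complexes in which
$P_i$ occurs only in degree $0$ if $\epsilon_i=+$, and only in degree $-1$ if
$\epsilon_i=-$. Let $\sim$ be the equivalence relation on
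$\mathcal{R}_\epsilon(A)$ generated by declaring $X\sim Y$ when $X\oplus Y$ is
rigid. We call the complexes $P_i$ and $P_i[1]$ \emph{stalks}, and we put
$\|X\|:=\sum_i|g(X)_i|$.

\begin{prop}\label{prop:stalk}
Every $X\in\mathcal{R}_\epsilon(A)$ is equivalent to a stalk.
\end{prop}

\begin{proof}
We use induction on $\|X\|$, for all $A$ and $\epsilon$ at once. A rigid complex
is equivalent to each of its non-zero summands, so we may assume that $X$ is
indecomposable and not a stalk. If only two of the $P_i$ occur in $X$, the claim
is Proposition~\ref{prop:kronecker} (2).

Suppose that $n=3$ and that all $P_i$ occur. Then $\epsilon_1=-$ and
$\epsilon_3=+$, since otherwise $P_1$ or $P_3[1]$ would split off. The duality
$\Hom_A(-,A)[1]$ preserves rigidity and $\|\cdot\|$. After the numbering of the
projectives of $A^{\mathrm{op}}$ is reversed, it turns the sign vector $(-,-,+)$
into $(-,+,+)$. So we may assume that $\epsilon=(-,+,+)$.

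Consider any complex of the form
\[
(f,\tilde\xi)\colon P_1^a\to P_2^b\oplus Q,\qquad Q=P_3^c,\quad a,b,c\geq0.
\]
Let $Y=(f\colon P_1^a\to P_2^b)$, and let $\xi\in E(Y,Q)$ be the class of
$\tilde\xi$. The map \eqref{eq:d} for this complex is
\[
(u,v,h,w)\mapsto(vf-fu,\ hf+w\tilde\xi-\tilde\xi u),
\]
where $u\in\End(P_1^a)$, $v\in\End(P_2^b)$, $h\in\Hom(P_2^b,Q)$ and
$w\in\End(Q)$. The first component vanishes exactly when $(u,v)$ lies in the
algebra $\End(Y)$ of chain endomorphisms. Hence the complex is rigid if and only
if
\begin{equation}\label{eq:criterion}
Y\text{ is rigid}\quad\text{and}\quad E(Y,Q)=\End(Q)\,\xi+\xi\,\End(Y).
\end{equation}

Apply this to $X$, and write $Y\cong Y_1^p\oplus Y_2^r$ as in
Proposition~\ref{prop:kronecker} (1). We have $f\neq0$, because $P_2$ does not
split off from $X$. Therefore $p+r<a+b$.

Define a triangular algebra $A'$ with projectives $P_1',P_2',P_3'$ by
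\[
\Hom(P_1',P_2')=\Hom(Y_1,Y_2),\qquad\Hom(P_i',P_3')=E(Y_i,P_3)\quad(i=1,2),
\]
with the natural composition. A complex
$\zeta\colon(P_1')^{p'}\oplus(P_2')^{r'}\to(P_3')^{c'}$ is the same as an
element of $E(Y_1^{p'}\oplus Y_2^{r'},P_3^{c'})$. A representative of $\zeta$
gives a complex $\Phi(\zeta)$ over $A$ of the form above, and its isomorphism
class does not depend on the representative. The assignment $\Phi$ respects
direct sums. By \eqref{eq:criterion}, $\Phi(\zeta)$ is rigid if and only if
$\zeta$ is rigid over $A'$. Thus $\Phi$ maps $\mathcal{R}_{(-,-,+)}(A')$ to
$\mathcal{R}_{(-,+,+)}(A)$ and preserves $\sim$.

Now $X\cong\Phi(\xi)$ and $\|\xi\|=p+r+c<\|X\|$. By induction, $\xi$ is
equivalent to $P_1'[1]$, $P_2'[1]$ or $P_3'$. So $X$ is equivalent to $Y_1$,
$Y_2$ or $P_3$. Proposition~\ref{prop:kronecker} (2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
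By Theorem~\ref{thm:review} (1) and Proposition~\ref{prop:stalk}, every
component of $\Delta(A)$ contains a stalk. The complexes $A$, $A[1]$ and
$P_1\oplus P_n[1]$ are rigid, so all stalks lie in one component.
\end{proof}

\subsection{Disconnectedness of $\Delta(B_n)$}

\subsubsection{}

Let $n\geq4$. The algebra $B_n$ has a basis consisting of the identity morphisms
of $P_1,\dots,P_n$ and the morphisms
\begin{align*}
x_l,y_l&\colon P_2\to P_l, &
\xi_{l,r},\eta_{l,r}&\colon P_1\to P_2, &
\gamma_{l,r}&\colon P_1\to P_l, &&(3\leq l\leq n,\ 1\leq r\leq10),\\
a_j&\colon P_1\to P_3, &
\phi_{ij}&\colon P_3\to P_4, &
b_i&\colon P_1\to P_4, &&(1\leq i,j\leq2).
\end{align*}
The only non-zero products of two of the displayed morphisms are
\[
x_l\xi_{l,r}=y_l\eta_{l,r}=\gamma_{l,r},\qquad\phi_{ij}a_j=b_i.
\]
Since $\gamma_{l,r}$ and $b_i$ are not factors in these products, every product
of three displayed morphisms is zero, however it is bracketed. Hence $B_n$ is an
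associative triangular algebra with radical cube zero.

Let $\Sigma$ be a set of displayed morphisms with the following property:
whenever one of the products above lies in $\Sigma$, so do both of its factors.
Add to $\Sigma$ the identities of the sources and targets of its members. The
remaining basis elements span an ideal, and we denote the quotient algebra by
$B(\Sigma)$.

\subsubsection{}

We write vectors of $\RR^n$ as $\theta=(-v_1,-v_2,v_3,\dots,v_n)$. Let $K$ be
the rational polyhedral cone defined by
\begin{equation}\label{eq:K}
v_2\leq v_l\leq3v_2\quad(3\leq l\leq n),\qquad v_3\leq v_1\leq2v_3+v_4.
\end{equation}
At a non-zero point of $K$, all $v_i$ are positive and $v_2\leq v_1\leq9v_2$.

\begin{prop}\label{prop:inside}
The vector $(-4,-1,2,\dots,2)$, which lies in the interior of $K$, is rigid.
\end{prop}

\begin{proof}
Put $V_1=k^4$, $V_2=k$ and $V_l=k^2$ for $l\geq3$. Choose isomorphisms
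\[
(\mathsf{a}_1,\mathsf{a}_2)\colon V_1\to V_3^2,\qquad
(\mathsf{x}_l,\mathsf{y}_l)\colon V_2^2\to V_l\quad(l\geq3).
\]
Let $X$ be the complex
\[
f=\sum_ja_j\otimes\mathsf{a}_j+\sum_l(x_l\otimes\mathsf{x}_l+y_l\otimes\mathsf{y}_l)
\colon(P_1\otimes V_1)\oplus(P_2\otimes V_2)\to\bigoplus_{l\geq3}P_l\otimes V_l.
\]
The space $\Hom(X^{-1},X^0)$ is the direct sum of its components along the basis
elements $a_j$, $b_i$, $\gamma_{l,r}$, $x_l$ and $y_l$. The image of $d_{X,X}$
contains the elements
\begin{align*}
f\circ(1_{P_1}\otimes u)&=\sum_ja_j\otimes\mathsf{a}_ju,\\
(\phi_{ij}\otimes h)\circ f&=b_i\otimes h\mathsf{a}_j,\\
f\circ(\xi_{l,r}\otimes s+\eta_{l,r}\otimes s')
&=\gamma_{l,r}\otimes(\mathsf{x}_ls+\mathsf{y}_ls'),
\end{align*}
where $u\in\End(V_1)$, $h\in\Hom(V_3,V_4)$ and $s,s'\in\Hom(V_1,V_2)$. By the
choice of the isomorphisms, these span the components along $a_j$, $b_i$ and
$\gamma_{l,r}$. Modulo these components, for $h\in\End(V_l)$ we have
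\[
(1_{P_l}\otimes h)\circ f\equiv x_l\otimes h\mathsf{x}_l+y_l\otimes h\mathsf{y}_l.
\]
Such elements span the components along $x_l$ and $y_l$. Hence $X$ is rigid.
\end{proof}

\begin{prop}\label{prop:boundary}
We have $R(B_n)\cap\partial K=\{0\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cones} (1), applied to the facets of $K$, it suffices to
exclude a non-zero rigid vector $\theta\in K$ for which one of the inequalities
\eqref{eq:K} is an equality. By Lemma~\ref{lem:rigid} (2), the projection of
$\theta$ is a non-zero rigid vector for each algebra $B(\Sigma)$ used below. We
write $q_\Sigma$ for the value of $q_{B(\Sigma)}$ on this projection. By
Lemma~\ref{lem:rigid} (1), we must have $q_\Sigma>0$.

(a) Suppose that $v_l=v_2$ for some $l\geq3$. For $\Sigma=\{x_l,y_l\}$ we get
$q_\Sigma=(v_2-v_l)^2=0$.

(b) Suppose that $v_1=v_3$. For $\Sigma=\{a_1,a_2\}$ we get
$q_\Sigma=(v_1-v_3)^2=0$.

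(c) Suppose that $v_l=3v_2$ for some $l\geq3$. For
$\Sigma=\{x_l,y_l,\xi_{l,r},\eta_{l,r},\gamma_{l,r}\mid1\leq r\leq10\}$ we get
\begin{align*}
q_\Sigma&=v_1^2+v_2^2+v_l^2+20v_1v_2-2v_2v_l-10v_1v_l\\
&=v_1^2-10v_1v_2+4v_2^2<(v_1-v_2)(v_1-9v_2)\leq0.
\end{align*}

(d) Suppose that $v_1=2v_3+v_4$, and take
$\Sigma=\{a_j,\phi_{ij},b_i\mid1\leq i,j\leq2\}$. Over $B(\Sigma)$ there is a
rigid complex
\[
\sum_ja_j\otimes\mathsf{a}_j+\sum_ib_i\otimes\mathsf{b}_i\colon
P_1\otimes V_1\to(P_3\otimes V_3)\oplus(P_4\otimes V_4),\qquad\dim V_i=v_i.
\]
The rank of $(\mathsf{a}_1,\mathsf{a}_2)\colon V_1\to V_3^2$ is constant on the
orbit of this complex, and the orbit is open by Lemma~\ref{lem:rigid} (3). As
$v_1\geq2v_3$, the map $(\mathsf{a}_1,\mathsf{a}_2)$ is surjective. So its
kernel $N$ has dimension $v_4$.

By rigidity, for any $\mathsf{b}_1',\mathsf{b}_2'\in\Hom(V_1,V_4)$ there are
$u\in\End(V_1)$, $h_3\in\End(V_3)$, $h_4\in\End(V_4)$ and
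$h_{ij}\in\Hom(V_3,V_4)$ such that
\[
h_3\mathsf{a}_j-\mathsf{a}_ju=0\quad(j=1,2),\qquad
h_4\mathsf{b}_i+\sum_jh_{ij}\mathsf{a}_j-\mathsf{b}_iu=\mathsf{b}_i'\quad(i=1,2).
\]
The first equations give $u(N)\subset N$. Restricting the second ones to $N$, we
see that
\[
\End(N)\oplus\End(V_4)\to\Hom(N,V_4)^2,\qquad
(u,h)\mapsto(h\,\mathsf{b}_i|_N-\mathsf{b}_i|_N\,u)_{i=1,2},
\]
is surjective. Both spaces have dimension $2v_4^2>0$, and $(1,1)$ is in the
kernel. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
For a non-zero rigid complex $Y$, the set $C(Y)\setminus\{0\}$ is connected. By
Proposition~\ref{prop:boundary}, it lies either in the interior of $K$ or in the
complement of $K$. So no simplex of $\Delta(B_n)$ has both a vertex with
$g$-vector in $K$ and a vertex with $g$-vector outside $K$. Vertices of the
first kind exist by Proposition~\ref{prop:inside}, and $P_1$ is of the second
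kind.
\end{proof}

\subsection{Application}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Part (2) follows from Theorems \ref{thm:three} and \ref{thm:complex}. For $n=2$,
the complex $\Delta(A)$ is a connected graph and $\Gamma(A)$ is its line graph,
so $\Gamma(A)$ is connected. For $n\geq3$, attach a path $3\to4\to\dots\to n$ to
the quiver of $A_0$, and apply Theorem~\ref{thm:graph} to the corresponding
algebra with radical square zero.
\end{proof}

Every triangular algebra is a quotient of a hereditary algebra, and is also
built from $k$ by successive one-point extensions. Our examples show that
neither construction can support an inductive proof of connectedness.

\begin{cor}
Neither the connectedness of $\Gamma(A)$ nor that of $\Delta(A)$ is preserved by
quotients or by one-point extensions, even among triangular algebras.
\end{cor}

\begin{proof}
For the path algebra of an acyclic quiver, $\Gamma$ is connected
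\cite{BMRRT,Hub}, and hence so is $\Delta$ when $n\geq2$. The algebras $A_0$ and
$B_4$ are quotients of such path algebras. Moreover, $A_0$ is a one-point
extension of the path algebra of $1\to2$. Finally, $B_4$ is a one-point
extension of a triangular algebra with three simple modules, to which
Theorem~\ref{thm:three} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory},
Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{Aok} T.~Aoki, \emph{Classifying torsion classes for algebras with
radical square zero via sign decomposition}, J. Algebra \textbf{610} (2022).

\bibitem{AHIKM} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase and Y.~Mizuno,
\emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2},
arXiv:2301.01498.

\bibitem{BFL} K.~Baur, C.~Fu and J.-R.~Li, \emph{A correspondence between
additive and monoidal categorifications with application to Grassmannian cluster
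categories}, arXiv:2410.04401.

\bibitem{BMRRT} A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov,
\emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006),
572--618.

\bibitem{CHS} W.~Chang, F.~Haiden and S.~Schroll, \emph{Braid group actions on
branched coverings and full exceptional sequences}, arXiv:2301.04398.

\bibitem{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite
algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), no.~3,
852--892.

\bibitem{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras},
Adv. Math. \textbf{278} (2015), 210--237.

\bibitem{DW} H.~Derksen and J.~Weyman, \emph{On the canonical decomposition of
quiver representations}, Compositio Math. \textbf{133} (2002), 245--265.

\bibitem{FG} C.~Fu and S.~Geng, \emph{On cluster-tilting graphs for hereditary
categories}, arXiv:1811.04735.

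\bibitem{FGLZ} C.~Fu, S.~Geng, P.~Liu and Y.~Zhou, \emph{On support
$\tau$-tilting graphs of gentle algebras}, J. Algebra \textbf{628} (2023),
189--211.

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Kac--Moody groups
and cluster algebras}, Adv. Math. \textbf{228} (2011), 329--433.

\bibitem{HL} P.~He and B.~Le, \emph{Exchange graphs and $\tau$-tilting complexes
of surface rigid algebras}, arXiv:2610.41703.

\bibitem{Hub} A.~Hubery, \emph{The cluster complex of an hereditary Artin
algebra}, Algebr. Represent. Theory \textbf{14} (2011), 1163--1185.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite root systems, representations of graphs
and invariant theory II}, J. Algebra \textbf{78} (1982), 141--162.

\bibitem{Pla} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the
cluster category}, Int. Math. Res. Not. IMRN (2013), no.~10, 2368--2420.

\bibitem{Rin} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules},
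J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Ung} L.~Unger, \emph{The simplicial complex of tilting modules over
quiver algebras}, Proc. London Math. Soc. (3) \textbf{73} (1996), 27--46.

\bibitem{Yur} T.~Yurikusa, \emph{Density of $g$-vector cones from triangulated
surfaces}, Int. Math. Res. Not. IMRN (2020), no.~21, 8081--8119.

\end{thebibliography}

\end{document}
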